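\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\WR}{\mathrm{WReach}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Bidimensionality, Weights and EPTAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bidimensionality yields efficient polynomial time approximation schemes (EPTASs) for many unweighted problems on graphs excluding a minor. The general theorem is due to Fomin, Lokshtanov, Raman and Saurabh [{\em SODA 2011}\,], and two of its central instances are {\sc Feedback Vertex Set} and {\sc Connected Dominating Set}. With vertex weights, the schemes known for these problems [Cohen-Addad et al., {\em STOC 2016}; Fomin et al., {\em SODA 2020}\,] work on graphs of logarithmic treewidth and are not efficient, even on planar inputs.

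We give deterministic EPTASs for the vertex-weighted versions of {\sc Feedback Vertex Set}, {\sc Connected Dominating Set} and {\sc Connected Vertex Cover} on $H$-minor-free graphs, for every fixed $H$. To our knowledge no EPTAS was known for any of them on planar graphs, and no PTAS was known for the last two on $H$-minor-free graphs. We replace the global constraint of a problem by one penalty for each scale of weights. A decomposition lemma then reaches constant treewidth at a loss that does not depend on the number of scales.
\end{abstract}

\section{Introduction}

An efficient polynomial time approximation scheme (EPTAS) finds a $(1+\eps)$-approximate solution in time $f(\eps)n^{O(1)}$. Demaine and Hajiaghayi~\cite{DH} used bidimensionality to obtain such schemes for problems with global constraints, notably {\sc Feedback Vertex Set} and {\sc Connected Dominating Set}. Fomin, Lokshtanov, Raman and Saurabh~\cite{FLRS}, see also~\cite{FLS}, proved that every reducible and separable bidimensional problem has an EPTAS. Their theorem holds on $H$-minor-free graphs for minor-bidimensional problems, and on apex-minor-free graphs for contraction-bidimensional ones. The algorithm deletes $\eps\cdot\OPT$ vertices to reach constant treewidth. It relies on unit weights, because it bounds the cost of a separator by its cardinality.

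For local problems, weights can be handled by Baker's technique and its extensions~\cite{Baker,Dvorak}. Less is known for global ones. Cohen-Addad, Colin de Verdi\`ere, Klein, Mathieu and Meierfrankenfeld~\cite{CCKMM} gave PTASs for weighted {\sc Connected Dominating Set} and {\sc Connected Vertex Cover} on graphs of bounded genus, and for weighted {\sc Feedback Vertex Set} on planar graphs. Fomin, Lokshtanov, Saurabh and Zehavi~\cite{FLSZ} proved a weighted decomposition lemma for $H$-minor-free graphs. It gives a PTAS for weighted {\sc Feedback Vertex Set} on these graphs, and a quasi-polynomial scheme for weighted deletion to bounded treewidth. On general graphs the latter problem has a randomized constant factor approximation~\cite{Wlod}. Both \cite{CCKMM} and \cite{FLSZ} reduce the treewidth only to logarithmic, so the exponent of $n$ in their running times depends on $\eps$.

In this paper we remove that dependence. We prove that weighted {\sc Feedback Vertex Set}, {\sc Connected Dominating Set} and {\sc Connected Vertex Cover} have EPTASs on $H$-minor-free graphs for every $H$ (Theorem~\ref{thm:all}). Thus for these problems the theorem of~\cite{FLRS} needs neither unit weights nor an apex graph $H$. For {\sc Feedback Vertex Set} the running time is $2^{O(1/\eps^4)}$ times a polynomial (Theorem~\ref{thm:time}).

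Our approach has three steps. First we allow infeasible solutions, and charge $O(t)$ for each violation that remains when the vertices lighter than $t$ are taken for free, where $t$ ranges over the powers of two. Next we compute a set of candidate vertices, of total weight $f(\eps)\cdot\OPT$, that contains a near-optimal solution. We call a problem that admits these two steps {\em scale-reducible}. The last step is independent of the problem: a decomposition lemma removes an $\eps$-fraction of the candidates and penalties and leaves constant treewidth. Hence every scale-reducible problem has an EPTAS (Theorem~\ref{thm:main}). The difficulty in this lemma is that a light piece of the graph may interact with every heavier scale, and must not be charged once per scale.

Several ingredients adapt earlier ideas. Counting components above each threshold is familiar from minimum spanning trees~\cite{CRT}. Our candidate sets are weighted, approximate analogues of kernels. They borrow flowers and double edges from~\cite{Thomasse}, domination cores from~\cite{Drange}, and the replacement of small subtrees from the lossy kernel of~\cite{Eiben}. The capped packing in Lemma~\ref{lem:core} follows an idea of~\cite{DGI}. With unit weights, {\sc Connected Dominating Set} has linear kernels beyond apex-minor-free graphs~\cite{FLST,Eiben}, so our claims of novelty concern weights.

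We do not extend the theorem of~\cite{FLRS} to all weighted problems. In that generality the extension is false unless $\mathrm{P}=\mathrm{NP}$ (Proposition~\ref{prop:false}). The natural remaining target is weighted deletion to treewidth $\eta$ for every $\eta$. We settle $\eta=1$ and leave $\eta\ge2$ open.

\section{Definitions and Notations}

We fix $h\ge4$ and assume that the input graph $G=(V,E)$ is simple and has no $K_h$ minor. This covers every excluded minor $H$. Constants in $O(\cdot)$ depend only on $h$. The letter $f$ denotes a computable function, which may depend on $h$ and may change between occurrences. An algorithm is {\em efficient} if it runs in time $f(\eps)$ times a polynomial in the input length. We assume that $1/\eps\ge2$ is an integer.

Open and closed neighborhoods are denoted by $N(\cdot)$ and $N[\cdot]$. A family of sets is {\em laminar} if any two members are nested or disjoint. The {\em cycle rank} $\mu$ of a multigraph is the least number of edges whose removal leaves a forest. It equals the number of edges, minus the number of vertices, plus the number of components.

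\paragraph{Weights and scales.}
Weights $w(v)$ are positive integers given in binary. Zero weights are handled by replacing $w$ with $nw/\eps+1$. A {\em scale} is one of the numbers $1,2,4,\ldots$, and $t$ always denotes a scale. The scale $t(v)$ of a vertex is the largest scale not exceeding $w(v)$. For $U\subseteq V$ let $U_{\ge t}=\{v\in U: w(v)\ge t\}$, and let $m(U)$ be the least weight in $U$. We often use
\[
\sum_t t\,|U_{\ge t}|\le 2w(U).
\]

\paragraph{Treewidth.}
We need the following theorem of Demaine, Hajiaghayi and Kawarabayashi.

\begin{proposition}[\cite{DHK}]\label{prop:dhk}
For every $k\ge1$, the vertices of a $K_h$-minor-free graph can be partitioned in polynomial time into $k+1$ classes such that deleting any one class leaves treewidth $O(k)$.
\end{proposition}

For a graph of treewidth $k$, a tree decomposition of width $O(k)$ can be found in time $2^{O(k)}n$~\cite{Bod}. If the total vertex weight is $W$, then deleting at most $W/\Lambda$ bags leaves only components of weight at most $\Lambda$: repeatedly take a lowest bag whose subtree holds remaining weight more than $\Lambda$.

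\paragraph{Weak reachability.}
Given a linear order of the vertices, $\WR_r[v]$ is the set of all $u$ such that $u$ is the earliest vertex of some path of length at most $r$ between $v$ and $u$.

\begin{proposition}[\cite{HOQRS}]\label{prop:wcol}
Every $K_h$-minor-free graph has a linear order with $|\WR_r[v]|\le c_r$ for all $v$ and $r$, where $c_r=\binom{r+h-2}{h-2}(h-3)(2r+1)$.
\end{proposition}

The construction in~\cite{HOQRS} uses only breadth-first searches and takes polynomial time. Throughout the paper $c=c_3$. In particular a $K_h$-minor-free graph has at most $c$ edges per vertex. The next lemma is well known.

\begin{lemma}\label{lem:nbhd}
Let $U\subseteq V$, and consider a family of disjoint connected sets avoiding $U$.
\begin{enumerate}
\item[(a)] Summed over the sets $Q$ with $|N(Q)\cap U|>c$, the numbers $|N(Q)\cap U|$ total $O(|U|)$.
\item[(b)] There are $O(|U|)$ distinct nonempty sets of the form $N(Q)\cap U$.
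\end{enumerate}
\end{lemma}

\begin{proof}
Contract the sets, keep only their edges to $U$, and order this minor by Proposition~\ref{prop:wcol}. Every node has at most $c$ earlier neighbors. So at most $c|U|$ sets precede one of their neighbors, and these sets have total degree at most $(c+c^2)|U|$. Every other set has at most $c$ neighbors, all of which lie in $\WR_2[u]$ for the last neighbor $u$.
\end{proof}

\paragraph{Scale Systems, Local Penalties and Scale-Reducibility.}
The following three notions form our framework.

\begin{definition}
A {\em scale system} on $(G,w)$ is a multigraph $J$ whose nodes are {\em variables} and {\em constraints}. The variables form a set $D\subseteq V$. Each node $o$ has a scale $t(o)$ and a connected {\em region} $\reg(o)\subseteq V$. A variable $v$ has its own scale $t(v)$ and the region $\{v\}$. We require:
\begin{enumerate}
\item[(S1)] The regions form a laminar family, and each vertex lies in the regions of $O(1)$ nodes of any one scale.
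\item[(S2)] Every edge of $J$ joins a node $o$ to a variable $v$ with $t(v)\ge t(o)$ and $v\in N_G[\reg(o)]$.
\end{enumerate}
The {\em mass} of a set $Y$ of nodes is $\omega(Y)=\sum_{o\in Y}t(o)$. We write $J_t$ for the subgraph of $J$ induced by $D_{\ge t}$ and the constraints of scale $t$.
\end{definition}

\begin{definition}
A {\em local penalty} for $J$ consists of functions $\phi_t:2^D\to\mathbb N$, one for each scale up to the largest scale of a node, such that $\phi_t(S)$ depends only on $S_{\ge t}$ and the following hold.
\begin{enumerate}
\item[(P1)] Adding one variable to $S$ increases $\phi_t(S)$ by at most $O(1)$.
\item[(P2)] For every $B\subseteq V(J_t)$ there is a function $\phi_t^B$ with $|\phi_t^B-\phi_t|=O(|B|)$ that is a sum of terms computable in polynomial time. Each term depends only on the variables in $N_{J_t}[C]$ for one component $C$ of $J_t\setminus B$, or on the variables among the ends of one edge.
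\end{enumerate}
The {\em cost} of $S\subseteq D$ is $\Phi(S)=w(S)+\sum_t t\,\phi_t(S)$.
\end{definition}

\begin{definition}
A problem asking for a feasible vertex set of minimum weight is {\em scale-reducible} if an efficient algorithm, given $G$, $w$ and $\eps$, outputs a list of scale systems with local penalties such that:
\begin{enumerate}
\item[(R1)] For each system, every $S\subseteq D$ can be turned in polynomial time into a feasible solution of weight at most $\Phi(S)$.
\item[(R2)] Some system has $\omega(J)\le f(\eps)\OPT$ and $\min_S\Phi(S)\le(1+O(\eps))\OPT$.
\end{enumerate}
\end{definition}

\section{Partitioning Scale Systems}

Regions of different scales may be nested to unbounded depth, so $J$ need not be a minor of $G$ and Proposition~\ref{prop:dhk} does not apply to it. The following lemma takes its place. We partition the scales into intervals called {\em bands}. The largest scale of a band is its {\em top}.

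\begin{lemma}\label{lem:decomp}
There are a number $\gamma=f(\eps)$ and an efficient algorithm that, given a scale system $J$, finds a set $Z$ of nodes and a partition of the scales into bands with the following properties.
\begin{enumerate}
\item[(i)] $\omega(Z)\le\eps\,\omega(J)$ and $\sum_T T\,n_T\le\eps\,\omega(J)$, where $T$ ranges over the tops and $n_T$ is the number of nodes of $J\setminus Z$ of scale greater than $T$.
\item[(ii)] For each top $T$, every component of the subgraph of $J\setminus Z$ induced by the nodes of scale at most $T$ has at most $\gamma$ nodes in the band of $T$, and at most $c$ neighbors in $J\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1/\theta\ge2$ be an integer, let $\kappa=\theta^{-c-1}$, and let $g$ be the least integer with $2^g\ge\kappa^3/\theta$. It suffices to prove (i) with $O(\theta)$ in place of $\eps$. To {\em delete} a node means to add it to $Z$.

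For a residue $s$ modulo $1/\theta$, say that $2^i$ lies in a {\em gap} if $\lfloor i/g\rfloor\equiv s$. Choose $s$ so that the nodes in gaps have mass at most $\theta\,\omega(J)$, and delete them. A new band starts at the beginning of each gap, so a band has at most $g/\theta$ scales. A surviving node of scale greater than a top $T$ has scale at least $2^gT$. Hence, if $n'_T\ge n_T$ is the number of such nodes at this moment,
\begin{equation}\label{eq:gap}
\sum_T T\,n'_T\le 2^{1-g}\,\omega(J).
\end{equation}

We process the bands in increasing order. Consider the band with top $T$, and let $\omega_T$ be the mass of its nodes. A {\em link} is a component of the subgraph of $J\setminus Z$ induced by the earlier bands. Let $a(C)$ be the current number of neighbors of a link $C$ in $J\setminus Z$. By (S2) these neighbors are variables, and by induction $a(C)\le c$.

\medskip\noindent{\em Step 1.} As long as some surviving variable $u$ of the band satisfies
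\begin{equation}\label{eq:load}
t(u)\le\sum_{C\text{ adjacent to }u}\theta^{a(C)}\omega(C),
\end{equation}
delete $u$. We pay for these deletions at the end of the proof. Afterwards, call a link {\em active} if it has a surviving neighbor in the band. Let $Y$ consist of the surviving nodes of the band and the nodes of the active links. Since \eqref{eq:load} now fails for every surviving variable of the band, $\omega(Y)\le(1+\theta^{-c})\omega_T$. Thus $\omega(Y)/\kappa\le2\theta\,\omega_T$.

\medskip\noindent{\em Step 2.} The {\em content} of $o\in Y$ is the mass of the nodes of $Y$ whose regions lie in $\reg(o)$. Delete all nodes of $Y$ with content greater than $\kappa T$. By (S1), the contents of the nodes of one scale sum to $O(\omega(Y))$. So we delete $O(\omega(Y)/(\kappa T))$ nodes of each scale $t\le T$, and their total mass is $O(\omega(Y)/\kappa)$.

\medskip\noindent{\em Step 3.} The maximal regions of the surviving nodes of $Y$ are disjoint and connected. Contracting them and discarding all other vertices gives a minor $G'$ of $G$. Give each vertex of $G'$ the mass of the surviving nodes of $Y$ inside it, which is at most $\kappa T$.

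By Proposition~\ref{prop:dhk}, we can remove vertices of mass at most $\omega(Y)/\kappa$ from $G'$ and leave treewidth $O(\kappa)$. Then we remove at most $\omega(Y)/(\kappa^3T)$ bags, each of mass $O(\kappa^2T)$, so that every component has mass at most $\kappa^3T$. Delete the nodes of $Y$ inside the removed vertices. Their mass is $O(\omega(Y)/\kappa)$. The components correspond to disjoint connected subsets of $V$, which we call {\em cells}. By (S2), two surviving nodes of $Y$ that are adjacent in $J$ lie in the same cell.

\medskip\noindent{\em Step 4.} Let $U$ be the set of surviving variables of scale greater than $T$. In every cell that meets $U$ or has more than $c$ neighbors in $U$, delete all nodes of $Y$. By Lemma~\ref{lem:nbhd}(a) there are $O(|U|)$ such cells, so the deleted mass is $O(\kappa^3T\,n'_T)$.

\medskip
A component on the scales up to $T$ is now either an inactive link, which is unchanged, or lies in a cell that was spared in Step 4. In the second case its neighbors are vertices of $U$ adjacent to the cell, so there are at most $c$ of them. It has mass at most $\kappa^3T$, and so has at most $\gamma=\kappa^32^{g/\theta}$ nodes in the band. This proves (ii) for $T$. Later deletions preserve the property.

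Over all bands, Steps 2 and 3 delete mass $O(\theta)\omega(J)$. By~\eqref{eq:gap}, so does Step 4. It remains to pay for Step 1. When $u$ is deleted, charge $\theta^{a(C)}\omega(C)$ to each adjacent link $C$. By~\eqref{eq:load} the charges cover $t(u)$. A link is the same set of nodes from its creation until it becomes active, and each charge lowers $a(C)$ by one.

A link that never becomes active receives at most $\sum_{i\ge1}\theta^i\omega(C)\le2\theta\,\omega(C)$. Such links are pairwise disjoint. A link that becomes active with $a$ neighbors has received at most
\[
\sum_{i>a}\theta^i\omega(C)\le2\theta\cdot\theta^a\omega(C).
\]
Assign it to a neighbor $u$ in the band that survived Step 1. As \eqref{eq:load} fails for $u$, the links assigned to $u$ have received at most $2\theta\,t(u)$ together. So all charges sum to at most $4\theta\,\omega(J)$.
\end{proof}

\begin{corollary}\label{cor:tw}
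For each top $T$ and each component $C$ as in (ii), form a bag from the nodes of $C$ in the band of $T$ and the neighbors of $C$ in $J\setminus Z$. These bags form a tree decomposition of $J\setminus Z$ of width less than $\gamma+c$.
\end{corollary}

\begin{proof}
The parent of $(T,C)$ is the component containing $C$ at the next top. The roots of this forest are joined arbitrarily. Every neighbor of $C$ lies in the parent bag. Hence the bags containing a node $o$ form a subtree, rooted at the component of $o$ for its own band. An edge is covered by this root bag for its end of smaller scale.
\end{proof}

\section{Approximation Schemes}

\begin{theorem}\label{thm:main}
Every scale-reducible problem has an EPTAS on $K_h$-minor-free graphs.
\end{theorem}

\begin{proof}
Consider a system $J$ on the list, and apply Lemma~\ref{lem:decomp} with a parameter $\delta$ in place of $\eps$. For a scale $t$ whose band has top $T$, let $B_t$ consist of the nodes of $J_t$ that lie in $Z$ or have scale greater than $T$. Then
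\[
\sum_t t\,|B_t|\le2\omega(Z)+2\sum_T T\,n_T\le4\delta\,\omega(J).
\]
By (P2), the function $\Phi'(S)=w(S)+\sum_t t\,\phi_t^{B_t}(S)$ differs from $\Phi$ by $O(\delta)\omega(J)$. By (P1), adding $Z\cap D$ to a set raises its cost by at most $O(\delta)\omega(J)$. So a set minimizing $\Phi'$ among the supersets of $Z\cap D$ has cost at most $\min\Phi+O(\delta)\omega(J)$.

We find such a set by dynamic programming over the decomposition of Corollary~\ref{cor:tw}. This is possible because the variables outside $Z$ on which a term depends lie in one bag. For an edge term this is clear. A component of $J_t\setminus B_t$ consists of nodes of the band of $t$ and lies in one component $C$ from (ii). Its neighbors in $J_t$ belong to $Z$ or are neighbors of $C$.

Take $\delta=\eps/f(\eps)$, with $f$ from (R2). Convert the set found for each system using (R1), and return the lightest solution. Its weight is at most $(1+O(\eps))\OPT$, and rescaling $\eps$ finishes the proof.
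\end{proof}

Some hypothesis that refers to the weights is necessary, as the following artificial example shows.

\begin{proposition}\label{prop:false}
There is a reducible, separable and minor-bidimensional problem, in the sense of~\cite{FLRS}, whose weighted version has no constant factor approximation on planar graphs unless $\mathrm{P}=\mathrm{NP}$.
\end{proposition}

\begin{proof}
Call $S$ feasible if it is a vertex cover, or if $|S|=n-2$ and $G$ is $3$-colorable and has an independent set of size three. With unit weights the optimal solutions are exactly the minimum vertex covers. So the problem inherits all three properties from {\sc Vertex Cover}.

Given a planar graph with unit weights, add three isolated vertices and a disjoint edge whose ends have a large weight $M$. The optimum is at most $n-2$ if the graph is $3$-colorable, and at least $M$ otherwise. Planar $3$-colorability is NP-hard~\cite{GJS}.
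\end{proof}

\section{Applications}

In both subsections $S^*$ is an optimal solution. A {\em clause} is a nonempty vertex set that we will require a solution to meet.

\subsection{Domination and Connectivity Problems}

In {\sc Connected Dominating Set} the graph is connected, and we seek a lightest connected set $S$ with $N[S]=V$. We build one system for every vertex $\rho$ such that $\{v:w(v)\le w(\rho)\}$ is feasible. Statements involving $S^*$ or $\OPT$ are made only for the case that $\rho$ is a heaviest vertex of $S^*$. Unless stated otherwise, $t$ ranges over the scales up to $w(\rho)$.

For nonempty $Y\subseteq V$, let $\psi(Y)$ be the number of components of $G[Y]$, minus one, plus $|V\setminus N[Y]|$. Adding a vertex never increases $\psi$, because a vertex that forms a new component was undominated. Let $L_t=V\setminus V_{\ge t}$, and for $S\ni\rho$ let $\psi_t(S)=\psi(S\cup L_t)$. This is nonincreasing in both $S$ and $t$.

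\begin{lemma}\label{lem:repair}
Every $S\ni\rho$ can be extended in polynomial time to a connected dominating set of weight at most $w(S)+4\sum_t t\,\psi_t(S)$.
\end{lemma}

\begin{proof}
Let $t$ be largest with $\psi_t(S)>0$, and put $Y=S\cup L_t$ and $Y'=S\cup L_{2t}$. Then $Y'$ is a connected dominating set. If $Y$ does not dominate some vertex $z$, add to $S$ a neighbor of $z$ in $Y'$. One exists since $Y'$ is connected, dominating and contains $\rho\ne z$. Otherwise assign each vertex of $Y'$ to a component of $G[Y]$ that contains it or is adjacent to it. The ends of some edge of $G[Y']$ are assigned to different components, and we add both ends to $S$. In either case we add weight less than $4t$ and $\psi_t$ decreases. Repeat until $\psi_1(S)=0$.
\end{proof}

The {\em blobs} of scale $t$ are the components of $G[L_t]$. Let $G^t$ be obtained from $G$ by contracting them, and order it by Proposition~\ref{prop:wcol}. The {\em demands} of scale $t$ are the blobs $e$, with {\em servers} $N(e)$, and the vertices $z$ with $N[z]\subseteq V_{\ge t}$, with servers $N[z]$. Demands of different scales are regarded as distinct. The demands of one scale are distinct nodes of $G^t$, and their servers have weight at least $t$. All demands together form a laminar family. Every connected dominating set containing $\rho$ contains a server of every demand.

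\begin{lemma}\label{lem:core}
We can efficiently find a set $A\ni\rho$, sets $\cC_t$ of {\em core} demands of scale $t$, and clauses $\sigma\subseteq A$, such that:
\begin{enumerate}
\item[(a)] $w(A)+\sum_t t|\cC_t|+\sum_\sigma m(\sigma)\le f(\eps)\OPT$.
\item[(b)] The servers of every demand outside the core include a clause.
\item[(c)] Adding to $S^*$ a subset of $A$ of weight $O(\eps)\OPT$ gives a set $S^\circ$ that meets every clause.
\item[(d)] Each clause has a {\em representative}, a demand served by all its members. For every scale $W$, each vertex lies in the representatives of $O(1)$ clauses with $W\le m(\sigma)<2W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $A=\{\rho\}$ and all demands {\em pending}, and run $c+2$ rounds. A round begins by moving to the core every pending demand with more than $c$ servers in $A$. At scale $t$, at most $|A_{\ge t}|$ demands are vertices of $A$, and Lemma~\ref{lem:nbhd}(a) applies to the others. So $\sum_t t|\cC_t|$ grows by $O(w(A))$.

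The {\em type} of a pending demand is the set of its servers in $A$. Choose one representative demand for each nonempty type, and consider the types $\sigma$ with $W\le m(\sigma)<2W$. Their representatives have scale at most $W$. If two representative blobs are nested, then the members of the type of the smaller blob are too heavy to lie in the larger one, and so they serve it. Hence representative blobs of types of equal size are disjoint. Representatives that are vertices are distinct. This gives (d). With Lemma~\ref{lem:nbhd}(b) it also shows that there are $O(|A_{\ge W}|)$ such types. Summing over $W$, the nonempty types satisfy
\begin{equation}\label{eq:types}
\sum_\sigma m(\sigma)=O(w(A)).
\end{equation}

Give each pending demand $e$, of scale $t_e$, a value $y_e\ge0$ subject to
\[
y_e\le\frac{t_e}{4c},\qquad
\sum_{e\text{ served by }v}y_e\le w(v)\quad(v\notin A),\qquad
\sum_{e\text{ of type }\sigma}y_e\le\frac{m(\sigma)}{\eps}\quad(\sigma\ne\emptyset).
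\]
Raise the values one at a time, until each occurs in a tight inequality. Demands with $y_e=t_e/(4c)$ move to the core. Tight types become clauses, and their demands cease to be pending. Tight vertices then join $A$. Every demand that is still pending gains a server in $A$. So none is pending after the last round, and (b) holds.

If $S^*$ misses the type of a demand, then the demand has a server in $S^*$ that was outside $A$ at the start of the round. The values of all such demands therefore sum to at most $\OPT$. Consequently, the new clauses missed by $S^*$ have $\sum m(\sigma)\le\eps\,\OPT$, which gives (c). Together with~\eqref{eq:types}, it also follows that $\sum_e y_e\le\OPT+O(w(A)/\eps)$.

The scales of the demands moved to the core in this step sum to at most $4c\sum_e y_e$. If a tight vertex $v$ serves $e$, then $e\in\WR_1[v]$ or $v\in\WR_1[e]$ in $G^{t_e}$. Demands of the first kind contribute at most $c\sum_{t\le w(v)}t/(4c)\le w(v)/2$ to the inequality of $v$. Each demand is of the second kind for at most $c$ vertices. Hence the tight vertices weigh at most $2c\sum_e y_e$. Since there are $O(1)$ rounds and $w(\rho)\le\OPT$, part (a) follows.
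\end{proof}

The set $S^\circ$ is a connected dominating set, and every demand outside the core has a server in $S^\circ\cap A$.

\begin{lemma}\label{lem:cdscont}
We can efficiently find $D\supseteq A$ with $w(D)\le f(\eps)\OPT$ such that some $S$ with $S^\circ\cap A\subseteq S\subseteq D$ satisfies $w(S)\le w(S^\circ)$ and $\sum_t t\,\psi_t(S)=O(\eps)\OPT$.
\end{lemma}

\begin{proof}
We first show that most vertices are dispensable at scales far below their weight. We then replace each of them at a scale close to its weight.

\medskip\noindent{\em Dropping heavy vertices.}
Let $Y_t=A_{\ge t}\cup\cC_t$, a set of nodes of $G^t$. Let $\ell_t(v)$ be the number of $y\in Y_t$ with $v\in\WR_3[y]$, so that $\sum_v\ell_t(v)\le c|Y_t|$. We claim that every $R\subseteq S^\circ_{\ge t}\setminus A$ satisfies
\begin{equation}\label{eq:drop}
\psi_t(S^\circ\setminus R)\le2\sum_{v\in R}(c+\ell_t(v)).
\end{equation}
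Assume $R\ne\emptyset$, and let $F\subseteq V(G^t)$ consist of $S^\circ_{\ge t}\setminus R$ and all blobs. A vertex $z$ not dominated by $F$ is a core demand and lies in $N[v]$ for some $v\in R$. Then $z\in\WR_1[v]$ or $v\in\WR_1[z]$, so each $v$ accounts for at most $c+\ell_t(v)$ such vertices.

Every component of $G^t[F]$ has a node $a$ adjacent to some $v\in R$. The node $a$ is a demand or is adjacent to a blob. This demand or blob is in the core or has a server in $S^\circ\cap A$. So there is a path of length at most three from $v$ to some $y\in Y_t$, with all nodes except $v$ in the component. Its earliest node is either $v$, in which case $v\in\WR_3[y]$, or a node of the component that lies in $\WR_3[v]$. So each $v$ accounts for at most $c+\ell_t(v)$ components, and \eqref{eq:drop} follows.

Let $b=1/\eps$, and let $A'$ consist of $A$ and all $v$ with $2^b\sum_t t\,\ell_t(v)\ge\eps\,w(v)$. Then $w(A')\le f(\eps)\OPT$. For a residue $s$ modulo $b$, the {\em coarse} scales are $1$ and the $2^i$ with $i\equiv s$. For coarse $t$, let $t^+\le2^bt$ be the next coarse scale, and put
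\[
I_t=\{v:t\le w(v)<t^+\},\qquad R_t=(S^\circ\setminus A')_{\ge t^+}.
\]
By~\eqref{eq:drop} and the definition of $A'$,
\begin{equation}\label{eq:coarse}
\sum_{t\text{ coarse}}t^+\psi_t(S^\circ\setminus R_t)\le2\sum_{v\in S^\circ}\Big(\eps\,w(v)+c\sum_{t\text{ coarse},\ t^+\le w(v)}t^+\Big).
\end{equation}
The inner sum has average at most $2w(v)/b$ over the residues. We fix $s$ for which \eqref{eq:coarse} is $O(\eps)\OPT$. The algorithm does not know $s$, and takes the union of the sets below over all residues.

\medskip\noindent{\em The set $D$.}
Let $k=f(\eps)$ be an integer to be chosen later. For coarse $t$, let $Y'_t=A'_{\ge t}\cup\cC_t$ and $Y''_t=\bigcup_{y\in Y'_t}\WR_{2k}[y]$. For each $y\in Y''_t$ and each nonempty $\sigma\subseteq\WR_{2k}[y]$, compute a lightest connected set $Q_\sigma$ in $G^t$, made of blobs and vertices of $I_t$, with $\sigma\subseteq N[Q_\sigma]$, if there is one. Blobs have weight zero here. This is a node-weighted group Steiner tree problem with at most $c_{2k}$ groups, which the Dreyfus--Wagner algorithm~\cite{DW} solves efficiently.

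Let $D$ consist of $A'$, the sets $Y''_t\cap I_t$, and the vertices of those $Q_\sigma$ that weigh at most $2kc_{2k}t^+$. Scale $t$ contributes weight at most $f(\eps)\,t\,|Y'_t|$, so $w(D)\le f(\eps)\OPT$.

\medskip\noindent{\em The set $S$.}
Fix a coarse $t$, and let $F$ consist of $S^\circ_{\ge t}\setminus R_t$ and all blobs. Take a spanning tree of each component of $G^t[F]$, remove the leaves that are blobs outside the core, and root the trees. Attach each core demand that is outside $F$ but has a neighbor in $F$ to such a neighbor, as an {\em extra leaf}. Blobs are pairwise nonadjacent, and those outside the core now have degree at least two. So the forest has $N_t\le2|S^\circ_{\ge t}|+|\cC_t|$ nodes. By cutting the edges to the parents at every $k$-th depth, with the best offset, we remove at most $N_t/k$ edges and leave {\em pieces} of diameter at most $2k$.

For a piece $P$, let $P^\circ$ be the set of nodes $u\in P$ that are earliest on the path in $P$ from $u$ to some node of $Y'_t\cap P$. Then $Y'_t\cap P\subseteq P^\circ\subseteq Y''_t$. Discard $P$ if $P^\circ$ is empty. Otherwise consider a component $Q$ of $P\setminus P^\circ$, and let $\sigma\subseteq P^\circ$ be its neighborhood in $P$.

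Every $a\in\sigma$ precedes all nodes of $Q$. Otherwise the earliest node of $Q$ would be earliest on the path from it through $a$ to $Y'_t$, and would lie in $P^\circ$. Hence $\sigma\subseteq\WR_{2k}[y]$ for the last node $y$ of $\sigma$. The set $Q$ consists of blobs and vertices of $I_t$, and it has a connected subset of at most $2k|\sigma|$ nodes that is adjacent to all of $\sigma$. Therefore $Q_\sigma$ exists, its vertices lie in $D$, and $w(Q_\sigma)\le w(Q)$. Let $P'$ be the union of $P^\circ\cap F$ and these sets $Q_\sigma$. Unless $P$ is a single extra leaf, $P'$ is connected and dominates the extra leaves of $P$.

Let $S$ consist of $S^\circ\cap A'$ and the vertices of all sets $P'$, over all coarse $t$. Then $S\subseteq D$. The replaced sets $Q$ have disjoint vertex sets, which also avoid the retained vertices, so $w(S)\le w(S^\circ)$.

To bound $\psi_t(S)$ for coarse $t$, consider only the sets $P'$ of scale $t$ together with all blobs. The sets $P'$ contain $S^\circ\cap A_{\ge t}$ and all core demands in $F$. So each blob belongs to or is adjacent to one of them. An undominated vertex is either undominated by $F$ or an extra leaf that forms a piece by itself. Counting one unit for each piece, we get
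\[
\psi_t(S)\le\psi_t(S^\circ\setminus R_t)+N_t/k.
\]
Since $\sum t^+N_t\le f(\eps)\OPT$ with $f$ independent of $k$, we can choose $k$ so that $\sum t^+N_t/k\le\eps\,\OPT$. Finally $\sum_t t\,\psi_t(S)\le\sum_{t\text{ coarse}}t^+\psi_t(S)$ by monotonicity, and \eqref{eq:coarse} completes the proof.
\end{proof}

\begin{lemma}\label{lem:cds}
Weighted {\sc Connected Dominating Set} is scale-reducible.
\end{lemma}

\begin{proof}
The variables are $D$, with the edges of $G[D]$. At scale $t$, take as constraints the core demands and, among the blobs outside the core, one for each neighborhood in $D_{\ge t}$ that occurs. Each is its own region and is joined to its servers in $D$. Each clause $\sigma$ gives a constraint joined to the members of $\sigma$. Its region is its representative, and its scale is that of its lightest member, even if this exceeds $w(\rho)$. We also add the clause $\{\rho\}$, with region $\{\rho\}$. Conditions (S1) and (S2) hold, using Lemma~\ref{lem:core}(d). By Lemmas~\ref{lem:nbhd}(b), \ref{lem:core} and~\ref{lem:cdscont}, $\omega(J)\le f(\eps)\OPT$.

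Consider the subgraph of $J_t$ induced by $S_{\ge t}$ and the blob constraints. Let $\chi_t(S)$ be the number of its components not containing $\rho$, plus the number of vertex demands in $J_t$ with no neighbor in $S$. For $t>w(\rho)$ put $\chi_t=0$. Let $\phi_t(S)$ be $4\chi_t(S)$ plus ten times the number of clauses of scale $t$ that $S$ misses. Condition (P1) is clear. For (P2), ignore the components, demands and clauses that contain or are a node of $B$. At most $|B|$ are ignored. Each of the others lies in a component $C$ of $J_t\setminus B$ and is determined by $S\cap N[C]$.

If $S$ meets every clause, then $\chi_t(S)=\psi_t(S)$. Indeed, all omitted demands are served, and an omitted blob has the same neighbors in $S$ as a retained one. So Lemma~\ref{lem:cdscont} gives (R2).

For (R1), add to $S$ the lightest member of each missed clause. For a clause of scale $t$ this adds weight less than $2t$, and raises $4\sum_{t'}t'\chi_{t'}$ by at most $8t$. The penalty $10t$ pays for both. Then apply Lemma~\ref{lem:repair}.
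\end{proof}

\subsection{Covering Cycles}

In {\sc Feedback Vertex Set} we seek a lightest set that meets every cycle. Let $X$ be a $2$-approximate solution~\cite{BBF}, and root each tree of the forest $T=G\setminus X$. Let $G_t$ and $T_t$ be the subgraphs of $G$ and $T$ induced by the vertices of weight at least $t$.

\begin{lemma}\label{lem:skeleton}
In polynomial time we can find a set $A\supseteq X$, clauses contained in $A$, and for each $t$ a possibly empty subgraph $K_t$ of $G_t$ with minimum degree at least two, such that:
\begin{enumerate}
\item[(a)] $w(A)=O(\OPT/\eps)$ and $\sum_t t\,\mu(K_t)=O(\OPT/\eps^2)$.
\item[(b)] If $S$ meets every clause, then every cycle of $G_t\setminus S$ lies in $K_t$.
\item[(c)] Adding to $S^*$ a subset of $A$ of weight $O(\eps)\OPT$ gives a set $S^\circ$ that meets every clause.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Clauses of size one.} A {\em petal} of scale $t$ for $x\in X_{\ge t}$ is a path in $T_t$ with two distinct ends adjacent to $x$. Its {\em peak} is its vertex closest to the root. Selecting the petal adds $t$ to the {\em loads} of $x$ and of the peak. Initially $A=X$. A vertex of $T$ joins $A$ when its load reaches its weight. A vertex $x\in X$ is {\em saturated} when its load reaches $w(x)/\eps$.

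For each scale $t$ in turn, start with $M_t=\emptyset$ and visit the vertices $v$ of $T_t\setminus A$, children before parents. The {\em branches} at $v$ are the components of $T_t\setminus(A\cup M_t\cup\{v\})$ that contain a child of $v$. While $v\notin A$, select a petal with peak $v$ for an unsaturated $x$ that lies in $v$ and branches not used by an earlier petal of this visit, as long as one exists. If any petal was selected, add $v$ to $M_t$. By induction, if $v$ is not added, then $v$ and its branches together have at most one edge to each unsaturated vertex of $X_{\ge t}$.

Let $p_t\ge|M_t|$ be the number of petals selected at scale $t$. Considering the loads of $X$ gives $\sum_t t\,p_t\le(1+1/\eps)w(X)$. Hence $w(A)=O(\OPT/\eps)$. Let $X'$ be the final set of saturated vertices, and make each of them a clause.

The selected petals through a vertex $u$ of $T$ have scales summing to at most $4w(u)$. Those with peak $u$ contribute at most $2w(u)$, and there is at most one other per scale. Every petal for a vertex $x\notin S^*$ meets $S^*$. Therefore $w(X'\setminus S^*)\le4\eps\,\OPT$.

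\medskip\noindent{\em Clauses of size two.} Let $Y_t=(A_{\ge t}\cup M_t)\setminus X'$. A {\em strand} of scale $t$ is a component of $G_t\setminus(A\cup M_t)$. By its neighbors we mean those in $Y_t$. A strand is a tree with at most one edge to each neighbor. For neighbors in $X$ this was shown above, and for the others it holds because $T$ is a forest. A strand is {\em small} if it has at most $c$ neighbors. It is {\em pure} if it has no neighbor in $M_t\setminus A$, and then it is a component of $G_t\setminus A$.

For a pair $\sigma\subseteq A\setminus X'$, let $n_t(\sigma)$ be the number of small pure strands of scale $t$ adjacent to both members. Make $\sigma$ a clause if
\[
\sum_t t\max\{n_t(\sigma)-1,0\}\ge m(\sigma)/\eps.
\]
If $S^*$ misses $\sigma$, then at each scale it meets all but at most one of these strands. A vertex lies in at most one strand per scale, and a small strand counts for at most $c^2$ pairs. So the clauses of size two missed by $S^*$ have $\sum m(\sigma)\le2c^2\eps\,\OPT$. This proves (c).

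We also need the following bound, taken over all pairs with $n_t(\sigma)>0$ for some $t$:
\begin{equation}\label{eq:pairs}
\sum_\sigma m(\sigma)=O(w(A)).
\end{equation}
Fix a scale $W$. The components of the graphs $G_t\setminus A$ form a laminar family, so the maximal small pure strands of scales at most $W$ are disjoint. Each has at most $c$ neighbors in $A_{\ge W}\setminus X'$, and each pair with $W\le m(\sigma)<2W$ lies in one of these neighborhoods. By Lemma~\ref{lem:nbhd}(b) there are $O(|A_{\ge W}|)$ such pairs, and \eqref{eq:pairs} follows.

\medskip\noindent{\em The graphs $K_t$.} Remove from $G_t$ the set $X'$ and every small pure strand whose neighbors pairwise form clauses. Then repeatedly remove vertices of degree at most one, and call the result $K_t$. A cycle that avoids $X'$ and meets a strand contains two of its neighbors, so (b) holds.

The rank $\mu(K_t)$ is at most the number of edges inside $Y_t$, plus the total number of neighbors of the retained strands that have at least two neighbors. The edges inside $Y_t$ and the strands that are not small contribute $O(|Y_t|)$, by Lemma~\ref{lem:nbhd}(a). We count the small ones in three classes.
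\begin{enumerate}
\item Strands with at least two neighbors in $T$. There are at most $|Y_t|$, since $T$ is a forest.
\item Strands that are not pure and have exactly one neighbor $v$ in $T$, so that $v\in M_t\setminus A$. At most $|M_t|$ of them contain the parent of their $v$. Each of the others was a branch at $v$, and at most $2p_t$ branches were used. Two unused branches at $v$ have no common neighbor in $X\setminus X'$, since otherwise another petal would have been selected. So the unused ones have distinct neighborhoods, and there are $O(|Y_t|)$ by Lemma~\ref{lem:nbhd}(b).
\item Pure strands. Each retained one is adjacent to a pair that is not a clause. Only $O(|Y_t|)$ pairs have $n_t(\sigma)>0$. So there are at most $O(|Y_t|)+\sum_\sigma\max\{n_t(\sigma)-1,0\}$ such strands, where $\sigma$ ranges over the pairs that are not clauses.
\end{enumerate}
Multiply by $t$ and sum over the scales. By~\eqref{eq:pairs}, the last term contributes $O(w(A)/\eps)$. All others contribute $O(w(A)+\sum_t t\,p_t)$. This proves (a).
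\end{proof}

\begin{lemma}\label{lem:fvscont}
In polynomial time we can find $D\supseteq X$ with $w(D)=O(\OPT/\eps^3)$ that contains a feedback vertex set of weight at most $(1+O(\eps))\OPT$.
\end{lemma}

\begin{proof}
A {\em chain} of $K_t$ is a component of the subgraph induced by its vertices of degree two. A cycle of $K_t$ that meets a chain contains it. Let $\ell_t(v)$ be the degree of $v$ in $K_t$ if that degree is at least three. Let $\ell_t(v)=1$ for one chosen lightest vertex of each chain, and $\ell_t(v)=0$ for all other vertices. Since the minimum degree is at least two, $\sum_v\ell_t(v)=O(\mu(K_t))$. Put
\[
D=A\cup\Big\{v:\sum_t t\,\ell_t(v)\ge\eps\,w(v)\Big\}.
\]
The bound on $w(D)$ follows from Lemma~\ref{lem:skeleton}(a).

For $v\in S^\circ\setminus D$, let $\tau(v)$ be the least scale that is at least $\eps\,w(v)$. Then $\ell_{\tau(v)}(v)=0$. So either $v$ is outside $K_{\tau(v)}$, or it lies in a chain of $K_{\tau(v)}$. In the latter case the chosen vertex $r(v)$ of that chain has $w(r(v))\le w(v)$, and hence belongs to $D$. Let $S$ consist of $S^\circ\cap D$ and all the vertices $r(v)$. It meets every clause, and $w(S)\le w(S^\circ)$.

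A cycle of $G_t\setminus S$ lies in $K_t$ and contains some $v\in S^\circ\setminus D$. If $\tau(v)\le t$, then the cycle also lies in $K_{\tau(v)}$ and contains $r(v)\in S$, which is impossible. So removing the edges of $K_t$ at the vertices $v\in S^\circ\setminus D$ with $\tau(v)>t$ destroys all cycles of $G_t\setminus S$. Therefore
\[
\sum_t t\,\mu(G_t\setminus S)\le\sum_{v\in S^\circ\setminus D}\ \sum_{t<\tau(v)}t\,(2+\ell_t(v))\le5\eps\,w(S^\circ).
\]

While cycles remain, let $t$ be largest with $\mu(G_t\setminus S)>0$, and take a cycle of $G_t\setminus S$. It lies in $K_t$ and has a vertex of weight less than $2t$. That vertex, or the chosen vertex of its chain, has $\ell_t\ge1$ and weight less than $2t$, so it belongs to $D$. Adding it to $S$ lowers $\mu(G_t\setminus S)$. In total we add weight at most $10\eps\,w(S^\circ)$.
\end{proof}

\begin{lemma}\label{lem:fvs}
Weighted {\sc Feedback Vertex Set} is scale-reducible.
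\end{lemma}

\begin{proof}
The variables are $D$, with the edges of $G[D]$. The components of $G\setminus D$ are trees. At scale $t$ we select some of them as constraints. For each nonempty neighborhood in $D_{\ge t}$, select two components having it, or one if there is only one. For each $v\in D_{\ge t}$, select a component with at least two edges to $v$, if there is one. A constraint is its own region and inherits its edges to $D_{\ge t}$, with multiplicities. Conditions (S1) and (S2) hold, and $\omega(J)=O(w(D))$ by Lemma~\ref{lem:nbhd}(b).

For $S\subseteq D$, the graph $J_t\setminus S$ has a cycle if and only if $G[D_{\ge t}\cup(V\setminus D)]\setminus S$ has one. Indeed, suppose a cycle passes through an unselected component. It enters and leaves at two distinct neighbors, which lie on a cycle with two selected components, or at a single neighbor, which lies on a cycle with one selected component.

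Put $\phi_t(S)=2\mu(J_t\setminus S)$. Condition (P1) is clear, and Lemma~\ref{lem:fvscont} gives (R2). For (P2), identify the nodes of $B\setminus S$ into one node. This raises the cycle rank by at most $|B|$. The new rank is the sum of one term for each component of $J_t\setminus B$ and one for each edge inside $B$, since these parts share only the identified node.

For (R1), let $t$ be largest with $\phi_t(S)>0$. By the equivalence above, a cycle of $J_t\setminus S$ contains a variable of weight less than $2t$. Adding it to $S$ lowers $t\,\phi_t(S)$ by at least $2t$. When no penalty remains, $S$ is a feedback vertex set.
\end{proof}

Here distinct regions are disjoint, so we can bypass Lemma~\ref{lem:decomp} and obtain a better running time.

\begin{theorem}\label{thm:time}
On $K_h$-minor-free graphs, weighted {\sc Feedback Vertex Set} can be approximated within $1+\eps$ in time $2^{O(1/\eps^4)}$ times a polynomial in the input length.
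\end{theorem}

\begin{proof}
Let $G'$ be the multigraph obtained by contracting the components $Q$ of $G\setminus D$ that are selected at some scale, and discarding the others. Give $Q$ the weight $p(Q)$, the largest scale at which it is selected. The total weight of $G'$ is $O(\OPT/\eps^3)$. By Proposition~\ref{prop:dhk}, we find a set $Z$ of weight $O(\eps)\OPT$ such that $G'\setminus Z$ has treewidth $O(1/\eps^4)$.

Add a vertex $r$ to $G'\setminus Z$. For every edge of $G'$ between a component $Q\in Z$ and a variable $v\notin Z$, join $v$ to $r$ through a new {\em connector} of weight $4p(Q)$. Call this graph $G''$. Compute a lightest feedback vertex set $S''$ of $G''$ that consists of variables and connectors. This takes single-exponential time in the treewidth~\cite{BCKN}.

Let $S$ be the solution of Lemma~\ref{lem:fvscont}, and consider $G''\setminus S$ with only the connectors of weight at least $4t$. Up to subdivision, it arises from a forest by identifying the components $Q\in Z$ with $p(Q)\ge t$. Its cycle rank is therefore at most their number. Deleting connectors on cycles, from the largest $t$ downwards, extends $S\setminus Z$ to a solution at cost at most $8\sum_{Q\in Z}p(Q)$. Hence $w(S'')\le(1+O(\eps))\OPT$.

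Let $S_0=(S''\cup Z)\cap D$. The graph $J_t\setminus S_0$ becomes a forest when we remove the edges whose connectors lie in $S''$, and these connectors weigh at least $4t$. So $\sum_t t\,\phi_t(S_0)$ is at most the weight of the connectors in $S''$. Thus $\Phi(S_0)\le w(S'')+w(Z\cap D)$, and (R1) finishes the proof after rescaling $\eps$.
\end{proof}

Combining Theorem~\ref{thm:main} with Lemmas~\ref{lem:cds} and~\ref{lem:fvs}, we obtain the main result.

\begin{theorem}\label{thm:all}
For every fixed graph $H$, the vertex-weighted versions of {\sc Feedback Vertex Set}, {\sc Connected Dominating Set} and {\sc Connected Vertex Cover} have deterministic EPTASs on $H$-minor-free graphs. So does vertex-weighted {\sc Steiner Tree} when the terminals form a dominating set.
\end{theorem}

\begin{proof}
It remains to reduce the last two problems to {\sc Connected Dominating Set}. We may assume that $G$ is connected and has an edge. For {\sc Connected Vertex Cover}, add for each edge a new vertex adjacent to both ends. For {\sc Steiner Tree}, attach a new pendant vertex to each terminal. As $h\ge4$, no $K_h$ minor is created. Give the new vertices weight greater than $2w(V)$, so that a $(1+\eps)$-approximate solution avoids them. The connected dominating sets that avoid them are exactly the feasible solutions of the original problem.
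\end{proof}

We have not optimized the dependence on $\eps$. For {\sc Connected Dominating Set} it is a tower of exponentials of constant height. For {\sc Feedback Vertex Set}, we do not know whether the dependence $2^{O(1/\eps)}$ attainable with unit weights extends to arbitrary weights. Our repairs use the fact that one superfluous connection can be undone by deleting one lightest vertex of a cycle. We have no substitute for this fact for deletion to treewidth $\eta\ge2$, and an EPTAS for the weighted version of that problem remains open.

\end{document}
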